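\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adj}{\operatorname{adj}}

\title{Bipartite Ramanujan Graphs of All Sizes from One Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Marcus, Spielman and
Srivastava that bipartite Ramanujan multigraphs exist in every degree and on
every even number of vertices. We generate the graph from a single random
permutation of its half-edges, and argue in three steps:
(1) the convexity of the numerical range shows that the relevant expected
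characteristic polynomials have only real roots,
(2) a sign change in a minor gives the coefficients of the expected polynomial,
which turns out to be a Jacobi polynomial, and
(3) an induction on a three-term recurrence bounds its roots.
\end{abstract}

\section{Introduction}

A regular graph is Ramanujan when its nontrivial eigenvalues lie within the
spectrum of the infinite tree that covers it. Marcus, Spielman and Srivastava
\cite{IF4} showed that bipartite multigraphs with this property exist in all
degrees and sizes, by studying the expected characteristic polynomial of a union
of random perfect matchings. In this paper we prove their theorem using only
textbook linear algebra and K\H{o}nig's theorem on regular bipartite graphs.

The simplification has two sources. The first is a change of model. Every regular
bipartite multigraph is a union of perfect matchings, so we are free to sample it
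in any way we like, and we use the configuration model. The eigenvalues then
measure the angles between a fixed subspace and a randomly permuted copy of it.
Each coefficient of the expected polynomial is a ratio of binomial coefficients,
and the roots can be bounded by hand. The second is a new route to
real-rootedness. We show that the value of an expected polynomial at any given
complex number is also the value there of the characteristic polynomial of a
single Hermitian matrix.

\subsection{Summary of Results}

As in \cite{IF4}, the degree is $m$, each side of the bipartition has $d$
vertices, and parallel edges are allowed. The adjacency matrix of an $m$-regular
bipartite graph has eigenvalues $m$ and $-m$. Those that remain after one copy of
each is removed are called \emph{nontrivial}. We prove the main theorem of
\cite{IF4}, including its strict inequality.

\begin{theorem}\label{thm:main}
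Fix $m\ge 3$ and $d\ge 1$, and choose $d\times d$ permutation matrices
$P_1,\ldots,P_m$ independently and uniformly. With positive probability, every
nontrivial eigenvalue $\lambda$ of
\[
A=\sum_{i=1}^m\begin{bmatrix}0&P_i\\ P_i^T&0\end{bmatrix}
\]
satisfies $|\lambda|<2\sqrt{m-1}$.
\end{theorem}

The probability space is finite, so it suffices to exhibit one good choice of
$P_1,\ldots,P_m$. The resulting graph is a union of $m$ perfect matchings with
$\lambda_2<2\sqrt{m-1}$, so it also yields the one-sided statement
\cite[Theorem 1.2]{IF4}.

\subsection{Related Work}

The first infinite families of Ramanujan graphs, due to Lubotzky, Phillips and
Sarnak \cite{LPS} and Margulis \cite{Mar}, came from number theory. Bipartite
families of every degree were obtained in \cite{IF1} by applying the method of
interlacing families to $2$-lifts.

The two earlier proofs of Theorem~\ref{thm:main} that we know are surveyed in
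\cite{Sri}. The original one \cite{IF4} establishes interlacing through a class
of hyperbolic polynomials, and then uses a quadrature theorem to replace random
permutations by random orthogonal matrices. Its root bound comes from an
inequality for finite free convolutions, proved in the separate paper \cite{FFC}.
The proof of Hall, Puder and Sawin \cite{HPS} adapts the same interlacing
argument. It then uses the representation theory of the symmetric group to
identify the expected polynomial with an average of matching polynomials of
covering graphs, and finishes with the theorem of Heilmann and Lieb \cite{HL}.
Their result is more general than ours, as it applies to covers of any bipartite
graph. The proof below needs no hyperbolic polynomials, common interlacings, Haar
measure, convolution inequalities, representation theory or matching polynomials.

Cohen \cite{Coh} made the proof of \cite{IF4} algorithmic, and Gribinski and
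Marcus \cite{GM} extended it to biregular graphs. Recent signing algorithms
\cite{JSS,Xu} give new proofs that good $2$-lifts of bipartite graphs exist, but
such lifts can only double the size of a graph. Huang, McKenzie and Yau
\cite{HMY} showed that a random regular graph is Ramanujan with constant
probability once it is large enough. Cohen and Maor \cite{CM} improve the bound
on $\lambda_2$ by a term depending on the number of vertices; we know their paper
only from its abstract, and do not pursue such refinements.

Several of our ideas are borrowed. The overall plan, and the factoring of a random
permutation into swaps, come from \cite{IF4}. The final step of
Section~\ref{sec:real} is the selection principle of \cite{IF1}, in the continuous
form used in \cite{HPS}. The formula of Section~\ref{sec:formula} is an instance
of the multiplicative convolution of \cite{FFC}, and Lemma~\ref{lem:minors} is a
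concrete form of the irreducibility of exterior powers exploited in \cite{HPS}.
Jacobi polynomials arise as expected characteristic polynomials in \cite{IF3}, in
connection with restricted invertibility. The induction on ratios in
Section~\ref{sec:bound} is modeled on \cite{HL}. We have not seen elsewhere the
use of the configuration model to reduce Theorem~\ref{thm:main} to one Jacobi
polynomial, or the numerical range argument of Lemma~\ref{lem:compress}.

\subsection{Outline of the Paper}

In Section~\ref{sec:prelim} we attach a polynomial $f_P$ to each permutation $P$
of the half-edges, and reduce Theorem~\ref{thm:main} to finding a $P$ for which
the roots of $f_P$ lie below $\theta=4(m-1)/m^2$. In Section~\ref{sec:real} we
show that such a $P$ exists provided that the average of the $f_P$ is positive on
$[\theta,\infty)$. We compute this average in Section~\ref{sec:formula}, and check
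its positivity in Section~\ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

There are no nontrivial eigenvalues when $d=1$, so we assume $d\ge2$ and set
\[
N=md,\qquad n=d-1,\qquad \theta=\frac{4(m-1)}{m^2}.
\]
We write $\one$ for an all-ones vector and $e_1,e_2,\ldots$ for the standard basis
vectors.

\subsection{The Configuration Model}

In the configuration model \cite{Bol}, every vertex receives $m$ half-edges, and a
permutation joins the $N$ half-edges on one side to the $N$ on the other. Divide
$\{1,\ldots,N\}$ into $d$ blocks of size $m$, and let $U$ be the $N\times d$ matrix
whose columns are their indicator vectors. An $N\times N$ permutation matrix $P$
then gives the graph with biadjacency matrix $U^TPU$.

To remove the trivial eigenvalues, let the columns of the $d\times n$ matrix $H$ be
an orthonormal basis of $\one^\perp\subset\R^d$, and put
\[
W=UH/\sqrt m,\qquad \Pi=WW^T,\qquad
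f_P(x)=\det\left(xI-W^TP\,\Pi\,P^TW\right).
\]
Since $U^TU=mI$ and $U^T\one=m\one$, we have $W^TW=I$ and $W^T\one=0$. Thus $\Pi$ is
an orthogonal projection of rank $n$ with $\Pi\one=0$. The polynomial $f_P$ is monic
of degree $n$, and its roots are the squares of the singular values of $W^TPW$.

\begin{lemma}[One Permutation Suffices]\label{lem:reduce}
If there is a permutation matrix $P$ for which all roots of $f_P$ are less than
$\theta$, then the conclusion of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
The matrix $B=U^TPU$ has nonnegative integer entries, and its row and column sums
all equal $m$. K\H{o}nig's theorem \cite{Kon} says that every such matrix is a sum
of $m$ permutation matrices, say $B=P_1+\cdots+P_m$. The eigenvalues of the
corresponding $A$ are plus and minus the singular values of $B$. In the orthonormal
basis formed by $\one/\sqrt d$ and the columns of $H$, the matrix $B$ is block
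diagonal, with blocks $m$ and $H^TBH=mW^TPW$. So the nontrivial eigenvalues of $A$
are $\pm m\sqrt{x}$, where $x$ runs over the roots of $f_P$, and
$m\sqrt\theta=2\sqrt{m-1}$.
\end{proof}

\subsection{Numerical Ranges}

We will use the following classical theorem \cite{Toe,Hau}, and include its standard
proof.

\begin{theorem}[Toeplitz--Hausdorff]\label{thm:th}
For every complex $N\times N$ matrix $G$ and subspace $V\subseteq\C^N$, the set
$\{y^*Gy: y\in V,\ \|y\|=1\}$ is convex.
\end{theorem}

\begin{proof}
Let unit vectors $y_0,y_1\in V$ give distinct values; they are then linearly
independent. Replacing $G$ by a suitable $\lambda G+\mu I$, we may assume that the
values are $0$ and $1$. Multiply $y_1$ by a scalar of modulus one so that
$y_0^*Gy_1+y_1^*Gy_0$ is real. As $y$ moves along the segment from $y_0$ to $y_1$,
the quotient $y^*Gy/y^*y$ is now real and continuous, so it takes every value in
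$[0,1]$.
\end{proof}

\section{Real Roots for Permutations}\label{sec:real}

The goal of this section is to pass from the average of the polynomials $f_P$ to one
of them.

\begin{theorem}\label{thm:select}
Let $p=\E f_P$, where $P$ is a uniformly random $N\times N$ permutation matrix. If
$p(x)>0$ for all $x\ge\theta$, then some $f_P$ has all of its roots less than
$\theta$.
\end{theorem}

We will deform the uniform distribution into a point mass, through distributions
built from the following pieces.

\begin{definition}[Random Swap]
Let $T$ be the matrix of a transposition and let $\alpha\in[0,1]$. The \emph{random
swap} with these parameters takes the value $T$ with probability $\alpha$, and the
value $I$ otherwise.
\end{definition}

\begin{lemma}[Shuffling by Swaps]\label{lem:shuffle}
Some product of independent random swaps is a uniformly random $N\times N$
permutation matrix.
\end{lemma}

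\begin{proof}
Let $Q_1=I$ and $Q_k=Q_{k-1}S_k$, where the independent swap $S_k$ exchanges $k-1$
and $k$ with probability $1-1/k$. By induction, $Q_k$ permutes only
$e_1,\ldots,e_k$, and $Q_ke_k$ is uniform among these vectors. Hence, if $R$ is an
independent uniform permutation of $e_1,\ldots,e_{k-1}$, then $Q_kR$ is a uniform
permutation of $e_1,\ldots,e_k$. So we may take the product of independent copies of
$Q_N,Q_{N-1},\ldots,Q_2$, in this order.
\end{proof}

For a complex $N\times N$ matrix $Z$ and a subspace $E\subseteq\C^N$, define
\[
{\det}_E(Z)=\det(Y^*ZY),
\]
where the columns of $Y$ are an orthonormal basis of $E$. The choice of basis does
not matter. The key observation is that averaging over swaps has the same effect as
changing the subspace.

\begin{lemma}[Averaging Moves the Subspace]\label{lem:compress}
Let $P$ be a product of independent random swaps, and let $Z$ be a complex
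$N\times N$ matrix. For every $n$-dimensional subspace $E\subseteq\C^N$ there is an
$n$-dimensional subspace $F\subseteq\C^N$ such that
\[
\E\,{\det}_E(PZP^T)={\det}_F(Z).
\]
\end{lemma}

\begin{proof}
We use induction on the number of swaps, taking $F=E$ if there are none. Write
$P=SQ$, where $S$ is the first swap, with parameters $T$ and $\alpha$. Let
$g(E)=\E\det_E(QZQ^T)$. Then
\begin{equation}\label{eq:mix}
\E\,{\det}_E(PZP^T)=(1-\alpha)\,g(E)+\alpha\,g(TE).
\end{equation}
Since $T$ fixes a hyperplane pointwise, $E$ and $TE$ contain a common subspace $E_0$
of dimension $n-1$. So both have the form $E_0+\C y$ for a unit vector $y\perp E_0$.

Let the columns of $Y_0$ be an orthonormal basis of $E_0$. For any matrix $C$, with
$C_0=Y_0^*CY_0$, expansion along the last row and column gives
\[
{\det}_{E_0+\C y}(C)
=\det\begin{bmatrix}C_0&Y_0^*Cy\\ y^*CY_0&y^*Cy\end{bmatrix}
=y^*\Big(\det(C_0)\,C-CY_0\adj(C_0)Y_0^*C\Big)y.
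\]
(When $n=1$ this is just $y^*Cy$.) Averaging over $C=QZQ^T$, we find that
$g(E_0+\C y)=y^*Gy$ for a matrix $G$ that does not depend on $y$. By
Theorem~\ref{thm:th} with $V=E_0^\perp$, the convex combination \eqref{eq:mix} equals
$g(E_0+\C y)$ for some unit vector $y\perp E_0$. Now apply the induction hypothesis
to $Q$ and $E_0+\C y$.
\end{proof}

\begin{corollary}\label{cor:real}
If $P$ is a product of independent random swaps, then $\E f_P$ has only real roots.
\end{corollary}

\begin{proof}
Fix $z\in\C\setminus\R$, and let $E$ be the complex span of the columns of $W$. Then
$f_P(z)=\det_E(P(zI-\Pi)P^T)$, so Lemma~\ref{lem:compress} gives
$\E f_P(z)=\det_F(zI-\Pi)$ for some subspace $F$, which may depend on $z$. This is
the value at $z$ of the characteristic polynomial of a Hermitian matrix, namely the
compression of $\Pi$ to $F$. It is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
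Take the product of swaps from Lemma~\ref{lem:shuffle}, and regard their
probabilities as a variable $\alpha\in[0,1]^L$. Let $p_\alpha$ be the corresponding
expectation of $f_P$. It is monic of degree $n$ and affine in each coordinate of
$\alpha$. By Corollary~\ref{cor:real} its roots are real, so its largest root is a
continuous function of $\alpha$.

Start from the $\alpha$ given by Lemma~\ref{lem:shuffle}, where $p_\alpha=p$ and the
largest root is less than $\theta$. Slide the coordinates of $\alpha$ to $0$ or $1$,
one at a time, each in a direction that does not decrease $p_\alpha(\theta)$. Along
the way $p_\alpha(\theta)$ stays positive, so the largest root never reaches
$\theta$. At the end every swap is deterministic, and $p_\alpha=f_P$ for a single
permutation $P$.
\end{proof}

\section{The Expected Polynomial}\label{sec:formula}

We now compute the polynomial $p$ of Theorem~\ref{thm:select}.

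\begin{theorem}\label{thm:formula}
If $P$ is a uniformly random $N\times N$ permutation matrix, then
\[
\E f_P(x)=\sum_{k=0}^n(-1)^k\,\frac{\binom nk^2}{\binom{N-1}{k}}\,x^{n-k}.
\]
\end{theorem}

Up to a constant factor this is the Jacobi polynomial $P_n^{(0,\,N-1-2n)}(1-2x)$,
although we will not need that fact.

Let $s_k(C)$ be the sum of the $k\times k$ principal minors of a matrix $C$. It is the
$k$th elementary symmetric function of the eigenvalues, and so depends only on the
nonzero ones. If $C$ is an $N\times N$ matrix with range in $\one^\perp$, let
$\widehat C$ be the matrix of its restriction to $\one^\perp$ in the basis
$e_1-e_N,\ldots,e_{N-1}-e_N$. Explicitly,
\[
\widehat C_{ij}=C_{ij}-C_{iN}\qquad(1\le i,j\le N-1).
\]
Restriction preserves products and nonzero eigenvalues of such matrices. We write
$\widehat C[J,K]$ for the submatrix with rows $J$ and columns $K$.

\begin{lemma}[Expected Minors]\label{lem:minors}
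Let $C=P\,\Pi P^T$ with $P$ uniformly random. For all subsets $J,K$ of
$\{1,\ldots,N-1\}$ of size $k$,
\[
\E\det\widehat C[J,K]=
\begin{cases}
\binom nk\big/\binom{N-1}{k}&\text{if }J=K,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The distribution of $C$ is unchanged by conjugation with a fixed permutation. If
$J\ne K$, pick $\ell\in K\setminus J$ and conjugate by the transposition of $\ell$ and
$N$, which fixes every $i\in J$. For $i\in J$ and $j\in K\setminus\{\ell\}$, this
replaces
\[
\widehat C_{i\ell}\ \text{ by }\ C_{iN}-C_{i\ell}=-\widehat C_{i\ell},
\qquad\text{and}\qquad
\widehat C_{ij}\ \text{ by }\ C_{ij}-C_{i\ell}=\widehat C_{ij}-\widehat C_{i\ell}.
\]
These column operations negate the minor, so its expectation is zero.

Conjugation by permutations fixing $N$ shows that the $\binom{N-1}{k}$ principal
minors of size $k$ all have the same expectation. Their sum is $s_k(C)=\binom nk$,
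because $C$ is a projection of rank $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
With $C=P\,\Pi P^T$, the coefficient of $(-1)^kx^{n-k}$ in $f_P$ is
\[
s_k(W^TCW)=s_k(\Pi C)=s_k(\widehat\Pi\,\widehat C)
=\sum_{|J|=|K|=k}\det\widehat\Pi[K,J]\,\det\widehat C[J,K],
\]
where the last step is the Cauchy--Binet formula. By Lemma~\ref{lem:minors}, its
expectation is $s_k(\widehat\Pi)\binom nk\big/\binom{N-1}{k}$, and
$s_k(\widehat\Pi)=\binom nk$.
\end{proof}

\section{Ramanujan Graphs}\label{sec:bound}

It remains to show that the polynomial of Theorem~\ref{thm:formula} is positive on
$[\theta,\infty)$. Let $M=N-1$, and note that $M\ge mn$. For $0\le a,b\le n$ define
\[
q_{a,b}=q_{a,b}(t)=\sum_{k=0}^n(-t)^k\,\frac{\binom ak\binom bk}{\binom Mk}.
\]
Then $q_{a,b}=q_{b,a}$ and $q_{0,b}=1$, and Theorem~\ref{thm:formula} reads
$\E f_P(x)=x^nq_{n,n}(1/x)$. These polynomials satisfy one of Gauss's contiguous
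relations, which we verify directly.

\begin{lemma}[Three-Term Recurrence]\label{lem:rec}
For $1\le a\le n$ and $0\le b<n$,
\[
(M-b)\,q_{a,b+1}=(M-a-b)\,q_{a,b}-a(t-1)\,q_{a-1,b}.
\]
\end{lemma}

\begin{proof}
Both sides have degree at most $n$ and constant term $M-b$. For $1\le k\le n$ we have
\[
a\binom{a-1}{k}=(a-k)\binom ak
\qquad\text{and}\qquad
\frac{a\binom{a-1}{k-1}}{\binom{M}{k-1}}=(M-k+1)\frac{\binom ak}{\binom Mk}.
\]
So the coefficient of $(-t)^k$ on the right is $\binom ak\big/\binom Mk$ times
\[
(M-b-k)\binom bk+(M-k+1)\binom{b}{k-1}.
\]
Since $k\binom bk=(b-k+1)\binom b{k-1}$, this last expression equals
$(M-b)\binom{b+1}{k}$, as required.
\end{proof}

\begin{lemma}[Ratios Stay Positive]\label{lem:ratio}
Let $r=\frac{m-2}{2(m-1)}$ and $0<t\le1/\theta$. For $0\le a\le n$ and $0\le b<n$,
\[
q_{a,b+1}\ge r\,q_{a,b}>0.
\]
\end{lemma}

\begin{proof}
Since $m\ge3$ we have $0<r<1$, which settles the case $a=0$. Let $a\ge1$, and use
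induction on $a+b$. The hypothesis for the pair $(b,a-1)$, together with symmetry,
gives $q_{a,b}\ge r\,q_{a-1,b}>0$. Moreover
\[
t-1\le\frac1\theta-1=\frac{(m-2)^2}{4(m-1)}=\frac{m-2}{2}\,r,
\]
so $(t-1)\,q_{a-1,b}\le\frac{m-2}{2}\,q_{a,b}$. Substituting this into
Lemma~\ref{lem:rec}, and using $M-b\ge(m-1)n\ge(m-1)a$, we obtain
\[
\frac{q_{a,b+1}}{q_{a,b}}\ \ge\ 1-\frac{ma}{2(M-b)}\ \ge\ 1-\frac{m}{2(m-1)}\ =\ r.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:ratio}, we have
$\E f_P(x)=x^nq_{n,n}(1/x)>0$ for every $x\ge\theta$. Theorem~\ref{thm:select} then
provides a permutation $P$ for which all roots of $f_P$ are less than $\theta$, and
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\end{document}
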